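\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\two}{\mathbf{2}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{An Exact Sperner Theorem for Distributive Lattices\\ via Majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$, the Boolean lattice of rank $n$ is shown to be the unique smallest distributive lattice containing an antichain of size $\binom{n}{\lfloor n/2\rfloor}$. Boolean lattices are also shown to be extremal for unions of $k$ antichains. This yields sharp majorization and R\'enyi entropy inequalities for a random element of any finite distributive lattice.
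\end{abstract}

\section{Introduction}\label{sec:intro}

Sperner's theorem \cite{Spe28} says that an antichain of subsets of an $n$-element set has at most
\[
W_n:=\binom{n}{\lfloor n/2\rfloor}
\]
members. In 1986, Faigle and Sands \cite{FS86} studied a version of this problem with no ground set: how few sets can an antichain of $w$ sets generate under unions and intersections? Equivalently, how small can a distributive lattice of width $w$ be? They showed that it has at least $3w-2$ elements, and at least $3w$ unless $w\in\{1,2,3,6\}$. The minimal exceptions come from the Boolean lattices of rank at most $4$. Kahn and Saks \cite{KS87} then proved the conjecture of Faigle and Sands that the ratio of size to width tends to infinity with the width. These results leave open whether Boolean lattices remain the minimizers in higher rank, and we know of no published work that decides this. We show that they do, in every rank.

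Our entropy inequalities use an observation of Madiman, Wang and Woo \cite{MWW19}: bounding the unions of $k$ antichains for all $k$ at once amounts to a majorization inequality. They used the known Sperner properties of certain product posets to compare distributions, and Ai, Ku\v{z}elka and Pelekis \cite{AKP26} have done the same for sampling without replacement. No such structure is available in a general distributive lattice, whose rank numbers need not even be unimodal. Our main argument runs in the opposite direction. We first compare the lattice with a binomial distribution at every quantile, a statement strong enough to be proved by induction, and then read off the bounds on antichains.

We begin with some notation. All posets are finite. The \emph{width} $w(L)$ of a poset $L$ is the largest size of an antichain in it, and $\two^n$ is the Boolean lattice of subsets of $\{1,\dots,n\}$.

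\begin{thm}\label{thm:width}
Let $L$ be a distributive lattice.
\begin{enumerate}
\item[(i)] If $n\ge2$ and $w(L)\ge W_n$, then $|L|\ge2^n$, with equality only if $L\cong\two^n$.
\item[(ii)] If $n\ge1$, $\lambda\in[0,1]$ and $|L|=(1-\lambda)2^{n-1}+\lambda2^n$, then
\[
w(L)\le(1-\lambda)W_{n-1}+\lambda W_n .
\]
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:pf1}. Apart from elementary facts, it needs only the FKG inequality and the central element theorem of Linial and Saks \cite{LS85}. For widths other than the numbers $W_n$, part (ii) gives a lower bound on $|L|$ that we do not claim to be attained.

\begin{cor}\label{cor:sets}
Let $n\ge2$. Any $\binom{n}{\lfloor n/2\rfloor}$ sets, none containing another, generate at least $2^n$ sets under unions and intersections.
\end{cor}

Indeed, the generated sets form a distributive lattice of width at least $W_n$. Part (ii) also contains Sperner's theorem, as the case $L=\two^n$.

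Our second result concerns $k$-families, that is, unions of at most $k$ antichains. Erd\H{o}s \cite{Erd45} proved that the largest $k$-family in $\two^n$ consists of the $k$ largest levels, and applied this to the Littlewood--Offord problem. We show that no distributive lattice of at least the same size has a denser $k$-family, even after taking the product with an arbitrary poset.

\begin{defn}
A \emph{weighted poset} is a poset $Q$ with a positive weight on each element, and $d_k(Q)$ is the largest total weight of a $k$-family in $Q$. Weights multiply in a product of posets. Elements of a lattice have weight $1$.
\end{defn}

\begin{thm}\label{thm:transfer}
Let $n\ge1$, and let $L$ be a distributive lattice with $|L|\ge2^n$. For every weighted poset $Q$ and every $k\ge1$,
\[
\frac{d_k(L\times Q)}{|L|}\le\frac{d_k(\two^n\times Q)}{2^n}.
\]
\end{thm}

Taking $Q$ to be a single point and applying the theorem of Erd\H{o}s gives the following.

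\begin{cor}\label{cor:kfam}
If $L$ is distributive and $|L|\ge2^n$, then $d_k(L)/|L|$ is at most the sum of the $k$ largest of the numbers $2^{-n}\binom nj$, $0\le j\le n$.
\end{cor}

In particular $w(L)\le W_n2^{-n}|L|\le\sqrt{2/(\pi n)}\,|L|$ for $n=\lfloor\log_2|L|\rfloor\ge1$, which recovers the theorem of Kahn and Saks.

Section~\ref{sec:entropy} derives majorization and entropy inequalities from Theorem~\ref{thm:transfer}. Section~\ref{sec:background} states the results from the literature that we use. Theorems~\ref{thm:width} and~\ref{thm:transfer} are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\section{Applications to R\'enyi Entropy Inequalities}\label{sec:entropy}

\subsection{Background on majorization}

All random variables here are real and take finitely many values. We write $S_n$ for a $\mathrm{Binomial}(n,\frac12)$ variable.

\begin{defn}
We write $X\prec Y$, and say that $Y$ \emph{majorizes} $X$, if for every $k$ the $k$ largest point masses of $X$ have total at most that of the $k$ largest point masses of $Y$. The \emph{R\'enyi entropy} of order $\alpha\in(0,1)\cup(1,\infty)$ is
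\[
H_\alpha(X)=\frac1{1-\alpha}\log\sum_s\bP(X=s)^\alpha ,
\]
and the orders $0$, $1$ and $\infty$ are defined by continuity.
\end{defn}

If $X\prec Y$, then $H_\alpha(X)\ge H_\alpha(Y)$ for all $\alpha\in[0,\infty]$; see \cite[Proposition 3.C.1]{MOA11}. The next notion is taken from \cite{MWW19}.

\begin{defn}
If $X$ takes the values $s_0<\dots<s_\ell$ with positive probability, let $X^\#$ be the index $j$ for which $X=s_j$. We call $X$ \emph{$\#$-log-concave} if the sequence $\bP(X=s_j)$ is log-concave in $j$.
\end{defn}

\subsection{Inequalities for a random element of a lattice}

\begin{prop}\label{prop:maj}
Let $I$ be uniformly distributed on a distributive lattice $L$ with $|L|\ge2^n$, $n\ge1$, and let $\varphi:L\to\mathbb R$ be strictly increasing. Let $N\ge0$, and let $X_1,\dots,X_N$ be $\#$-log-concave. If the summands on each side are independent, then
\begin{equation}\label{eq:maj}
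\varphi(I)+X_1+\dots+X_N\ \prec\ S_n+X_1^\#+\dots+X_N^\# .
\end{equation}
Consequently, for every $\alpha\in[0,\infty]$,
\[
H_\alpha\big(\varphi(I)+X_1+\dots+X_N\big)\ge H_\alpha\big(S_n+X_1^\#+\dots+X_N^\#\big).
\]
\end{prop}

\begin{proof}
Let $Q$ be the product of the supports of the $X_i$, each viewed as a chain weighted by its probabilities. The left side of \eqref{eq:maj} is a strictly increasing function on $L\times Q$, so its level sets are antichains. Its $k$ largest masses therefore total at most $d_k(L\times Q)/|L|$. By Theorem~\ref{thm:transfer}, this is at most $2^{-n}d_k(\two^n\times Q)$. Now $\two^n\times Q$ is a product of chains with log-concave weights. By Proposition~\ref{prop:HK} below, the last quantity is the sum of the $k$ largest masses of the right side of \eqref{eq:maj}.
\end{proof}

Equality holds when $L=\two^n$, $\varphi(I)=|I|$ and $X_i=X_i^\#$. Removing $\varphi(I)$ and $S_n$ from \eqref{eq:maj} leaves the first main theorem of \cite{MWW19}.

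The case $N=0$ is a Littlewood--Offord inequality for dependent variables. Give the elements of any poset positive weights, and suppose that the poset has at least $2^n$ order ideals. Then the weight of a uniformly random ideal is majorized by $S_n$. So precedence constraints never make a subset sum more concentrated than an unconstrained one with the same number $2^n$ of outcomes can be.

\section{Background on Distributive Lattices}\label{sec:background}

We refer to \cite{Eng97,Sta12} for the general theory.

\subsection{Ideals and correlation}

A \emph{down-set}, or \emph{ideal}, of a poset is a subset that is closed downwards, and an \emph{up-set} is the complement of a down-set. The ideals of a poset $P$ form a distributive lattice $\cJ(P)$ under inclusion. By Birkhoff's theorem, every finite distributive lattice has this form. Complementation identifies the order dual of $\cJ(P)$ with the lattice of ideals of the order dual of $P$.

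\begin{prop}[FKG inequality \cite{FKG71}]\label{prop:FKG}
If $F$ and $G$ are up-sets of a distributive lattice $L$, then $|F\cap G|\,|L|\ge|F|\,|G|$.
\end{prop}

\begin{prop}[Linial and Saks \cite{LS85}]\label{prop:LS}
Let $\delta=(3-\log_25)/4$. Every nonempty poset $P$ has an element $z$ such that the proportion of ideals containing $z$ lies in $[\delta,1-\delta]$.
\end{prop}

We use only that $\delta>\frac16$, which follows from $5^3<2^7$.

\subsection{Products of chains}

The next result was used in Section~\ref{sec:entropy} only.

\begin{prop}[{\cite{HK73}; see \cite[Theorem 4.6.2 and Corollary 4.5.3]{Eng97}}]\label{prop:HK}
If $Q$ is a product of chains with log-concave weights, then $d_k(Q)$ is the total weight of the $k$ heaviest levels of $Q$.
\end{prop}

\subsection{Cuts}

\begin{defn}
A \emph{cut} of a poset is a partition $(B,A,C)$ into a down-set $B$, an antichain $A$ and an up-set $C$. The parts may be empty.
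\end{defn}

Every antichain $A$ is the middle part of a cut: let $B$ consist of the elements lying strictly below some member of $A$. A cut restricts to a cut of any subset with the induced order. Finally, for any cut,
\begin{equation}\label{eq:cut}
I<I'\quad\Longrightarrow\quad I\in B\ \text{ or }\ I'\in C,
\end{equation}
since otherwise both $I$ and $I'$ would lie in $A$.

\section{Proof of Theorem \ref{thm:width}}\label{sec:pf1}

\subsection{An inequality for cuts}

For integers $u,v\ge0$ with $n:=u+v-1\ge1$, put
\begin{gather*}
\theta(u,v)=\bP(S_n\ge u),\qquad \kappa(u,v)=2^{-n}\binom{n-1}{u-1},\\
f(u,v)=u\,\theta(u,v)+v\,(1-\theta(u,v))-n\,\kappa(u,v).
\end{gather*}
The letters $\theta,\kappa,f$ without arguments refer to the pair $(u,v)$. Both $\kappa$ and $f$ are symmetric in $u$ and $v$, and both vanish if $uv=0$. Given a cut $(B,A,C)$ of $L$ and a subset $K\subseteq L$, define
\[
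\Delta_{u,v}(K)=u\,|C\cap K|+v\,|B\cap K|-f(u,v)\,|K| .
\]
Both main theorems follow from the next result. For $L=\two^n$ it is a form of the local LYM inequality. We write $s_+=\max(s,0)$.

\begin{thm}\label{thm:cut}
For every cut of a distributive lattice $L$ and all $u,v\ge0$ with $n=u+v-1\ge1$,
\begin{equation}\label{eq:main}
\Delta_{u,v}(L)\ge-\kappa(u,v)\,(2^n-|L|)_+ .
\end{equation}
If $u,v\ge2$, $|L|=2^n$ and equality holds, then $L\cong\two^n$.
\end{thm}

The inequality is trivial when $uv=0$. The statement is self-dual: reversing the order exchanges $B$ with $C$ and $u$ with $v$.

We first record some identities. Let $u,v\ge1$ and $n\ge2$, and put
\[
p=\frac{u-1}{n-1},\qquad q=\frac{v-1}{n-1}=1-p .
\]
Pascal's rule and the definition of $f$ give
\begin{equation}\label{eq:pascal}
\begin{aligned}
\theta(u-1,v)&=\theta+\kappa,&\kappa(u-1,v)&=2p\kappa,&f(u-1,v)&=f-\theta,\\
\theta(u,v-1)&=\theta-\kappa,&\kappa(u,v-1)&=2q\kappa,&f(u,v-1)&=f-(1-\theta).
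\end{aligned}
\end{equation}
If $u,v\ge2$, applying the second line twice gives
\begin{equation}\label{eq:pascal2}
\kappa(u,v-2)=4r\kappa,\qquad f(u,v-2)=f-2(1-\theta)-\kappa,\qquad\text{where }\ r=\frac{q(v-2)}{n-2}.
\end{equation}
By \eqref{eq:pascal}, $uf(u-1,v)+vf(u,v-1)=n(f-\kappa)$, and hence
\begin{equation}\label{eq:up}
n\big(\Delta_{u,v}(L)+\kappa|L|\big)=u\,\Delta_{u-1,v}(L)+v\,\Delta_{u,v-1}(L).
\end{equation}
For any $u,v\ge1$, applying \eqref{eq:pascal} at $(u+1,v)$ and $(u,v+1)$ gives
\[
f(u+1,v)=f+\theta-\frac{n\kappa}{2u},\qquad f(u,v+1)=f+1-\theta-\frac{n\kappa}{2v}.
\]
It follows that
\begin{equation}\label{eq:down}
(n+2)\,\Delta_{u,v}(L)=u\,\Delta_{u+1,v}(L)+v\,\Delta_{u,v+1}(L).
\end{equation}

\subsection{Reduction to the critical range}

We prove Theorem~\ref{thm:cut} by induction on $|L|$. Fix $L=\cJ(P)$ and a cut, and assume the theorem for all smaller lattices and all pairs $(u,v)$. Let $m=\lfloor\log_2|L|\rfloor$.

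\begin{lem}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:cut} for $L$ when $u,v\ge2$ and $n\in\{m,m+1\}$.
\end{lem}

\begin{proof}
The equality statement concerns only $n=m$, so we need only consider \eqref{eq:main}.

Suppose first that $u=1$ and $n=v\ge m$. An antichain of $j$ elements of $P$ generates $2^j$ distinct ideals, so $P$ has width at most $m$. Hence each element of $L$ has at most $m\le v$ upper covers. By \eqref{eq:cut}, each element of $A\cup B$ other than the bottom of $L$ covers an element of $B$. Thus $|A\cup B|\le1+v|B|$. Since $f=1-2^{-v}$ and $\kappa=2^{-v}$,
\[
\Delta_{1,v}(L)=v|B|-|A\cup B|+2^{-v}|L|\ge-\kappa\,(2^n-|L|).
\]
The case $v=1$, $n\ge m$ is dual.

Next let $u,v\ge2$ and $n\ge m+2$, so that $|L|<2^{n-1}$. By \eqref{eq:up} and induction on $n$,
\[
n\big(\Delta_{u,v}(L)+\kappa|L|\big)\ge-(up+vq)\,\kappa\,(2^n-2|L|).
\]
As $up+vq\le\max(u,v)\le n$, this gives \eqref{eq:main}.

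Finally, for $n<m$ the claim is $\Delta_{u,v}(L)\ge0$. This follows from \eqref{eq:down} by downward induction from $n=m$.
\end{proof}

From now on $u,v\ge2$ and $n\in\{m,m+1\}$. In particular $|L|\ge2^{n-1}\ge4$.

\subsection{Splitting the lattice}

For $z\in P$, let $L_0$ be the set of ideals that omit $z$ and $L_1$ the set of ideals that contain it. We choose $z$ as follows.
\begin{itemize}
\item If $\min(u,v)=2$, dualize if necessary so that $u=2$, and let $z$ be a minimal element of $P$. Then $|L_0|\le|L_1|$, because $I\mapsto I\cup\{z\}$ maps $L_0$ injectively into $L_1$.
\item If $u,v\ge3$, take $z$ from Proposition~\ref{prop:LS}, and dualize if necessary so that $|L_0|\le|L_1|\le5|L_0|$.
\end{itemize}
Let
\[
E=\{I\in L_1: z\text{ is maximal in }I\},\qquad U=L_1\setminus E,\qquad M=L\setminus E .
\]
The set $E$ is a nonempty down-set of $L_1$, and $I\mapsto I\setminus\{z\}$ maps it bijectively onto an up-set $E^-$ of $L_0$. The map $I\mapsto I\setminus\{z\}$ is also an order isomorphism from $M$ onto $\cJ(P\setminus\{z\})$; its inverse takes the down-closure in $P$. Thus $L_0$, $L_1$ and $M$, with their induced orders, are distributive lattices smaller than $L$.

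The lattices $L_0$ and $L_1$ will suffice when they have equal size. An unequal split loses something, and the third lattice $M$ is used to recover the loss.

We measure sizes in units of $|L_0|$, writing $\|K\|=|K|/|L_0|$. Put
\[
\|L_1\|=1+T,\qquad \|E\|=\varepsilon\in(0,1],\qquad \|U\|=t=T+1-\varepsilon,
\]
so that $\|L\|=T+2$ and $T\ge0$. Put also
\[
Y=\frac{2^n}{|L_0|},\qquad d=(Y-T-2)_+,\qquad h=(Y-4)_+ .
\]
Then
\begin{equation}\label{eq:ranges}
Y\le T+2+d,\qquad d\le T+2,\qquad h\le(T+d-2)_+ .
\end{equation}
If $u,v\ge3$, then $T\le4$. In the case $\min(u,v)=2$ we have $\varepsilon=1$.

For a nonempty set $K\subseteq L$, define
\[
x(K)=\frac1\kappa\Big(\frac{|C\cap K|}{|K|}-\theta\Big),\qquad
y(K)=\frac1\kappa\Big(\frac{|B\cap K|}{|K|}-(1-\theta)\Big),
\]
and
\[
\sigma(K)=\frac{\Delta_{u,v}(K)}{\kappa|K|}=u\,x(K)+v\,y(K)+n .
\]
Each of $x,y,\sigma$ becomes additive over disjoint unions when multiplied by $\|K\|$. Terms involving $U$ are omitted if $U$ is empty. Inequality \eqref{eq:main} is the assertion that
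\[
R:=\|L\|\,\sigma(L)+d\ \ge\ 0 .
\]

Let $K\in\{L_0,L_1,M\}$ and $s=\|K\|$. By \eqref{eq:pascal} and \eqref{eq:pascal2}, the induction hypothesis for the pairs $(u,v)$, $(u-1,v)$, $(u,v-1)$ and $(u,v-2)$ reads, respectively,
\begin{align}
s\,\sigma(K)&\ge-(Y-s)_+,\label{eq:H0}\\
s\,\big(\sigma(K)-x(K)\big)&\ge-p\,(Y-2s)_+,\label{eq:H1}\\
s\,\big(\sigma(K)-y(K)\big)&\ge-q\,(Y-2s)_+,\label{eq:H2}\\
s\,\big(\sigma(K)-2y(K)+1\big)&\ge-r\,(Y-4s)_+ .\label{eq:H3}
\end{align}

We describe the cut on $E$ by the numbers
\[
\omega=-1-x(E),\qquad \eta=1+y(E),\qquad a=2+\omega-\eta=\frac{|A\cap E|}{\kappa|E|}\ge0 .
\]
In these terms $\sigma(E)=v\eta-u\omega-1$.

\begin{lem}\label{lem:order}
We have $y(L_0)\ge1+\omega$ and $x(U)\ge1-\eta$.
\end{lem}

\begin{proof}
By the FKG inequality in $L_0$, the density of $B$ in $L_0$ is at least its density in the up-set $E^-$. By \eqref{eq:cut}, each $I\in E$ satisfies $I\setminus\{z\}\in B$ or $I\in C$. So the density of $B$ in $L_0$ and the density of $C$ in $E$ have sum at least $1$. That is, $y(L_0)+x(E)\ge0$.

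Let $F$ be the up-set of $L_1$ generated by $E\setminus B$. Then $F\cap E=E\setminus B$, and $F\cap U\subseteq C$ by \eqref{eq:cut}. By the FKG inequality in $L_1$, the density of $F$ in the up-set $U$ is at least its density in the complement $E$. Hence $x(U)+y(E)\ge0$.
\end{proof}

The rest of the argument rests on five lower bounds for $R$. Put
\[
G=T(1-\eta)+(1-\varepsilon)a+qd+p\min(d,T),\qquad \Gamma=\frac{v(1-\theta)}{\kappa}-n-u .
\]

\begin{lem}\label{lem:five}
The following inequalities hold:
\begin{align}
R&\ge T(p-\eta)+(1-\varepsilon)a,\label{eq:R1}\\
R&\ge2\omega-rh,\label{eq:R2}\\
R&\ge\omega+G-rh,\label{eq:R3}\\
R&\ge\varepsilon\,(v\eta-u\omega-2),\label{eq:R4}\\
R&\ge1+2\omega-rh+\varepsilon\,(v\eta-u\omega-1)-t\,(u\eta+\Gamma).\label{eq:R5}
\end{align}
\end{lem}

\begin{proof}
We use \eqref{eq:ranges} throughout. Lemma~\ref{lem:order}, together with \eqref{eq:H2} and \eqref{eq:H3} for $L_0$, gives
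\begin{equation}\label{eq:L0}
\sigma(L_0)\ge1+\omega-q(T+d),\qquad \sigma(L_0)\ge1+2\omega-rh .
\end{equation}
Lemma~\ref{lem:order} also gives
\begin{equation}\label{eq:xL1}
(1+T)\,x(L_1)\ge-\varepsilon(1+\omega)+t(1-\eta)=-1-\omega+T(1-\eta)+(1-\varepsilon)a .
\end{equation}
We have $Y-2(1+T)\le d-T$ and $d-p(d-T)_+=qd+p\min(d,T)$. So \eqref{eq:H1} and \eqref{eq:H0} for $L_1$ yield
\begin{equation}\label{eq:L1}
(1+T)\,\sigma(L_1)+d\ge G-1-\omega,\qquad (1+T)\,\sigma(L_1)+d\ge-1 .
\end{equation}
Now $R=\sigma(L_0)+(1+T)\sigma(L_1)+d$. Adding the first bounds in \eqref{eq:L0} and \eqref{eq:L1} gives \eqref{eq:R1}. Adding the second bounds gives \eqref{eq:R2}. The second bound in \eqref{eq:L0} and the first in \eqref{eq:L1} give \eqref{eq:R3}.

Next, $R=\|M\|\sigma(M)+\varepsilon\sigma(E)+d$. By \eqref{eq:H0}, $\|M\|\sigma(M)\ge-(d+\varepsilon)$, which proves \eqref{eq:R4}.

Finally, $y(U)\ge-(1-\theta)/\kappa$ trivially, so Lemma~\ref{lem:order} gives $\sigma(U)\ge-u\eta-\Gamma$. Inserting this and the second bound in \eqref{eq:L0} into $R\ge\sigma(L_0)+\varepsilon\sigma(E)+t\sigma(U)$ gives \eqref{eq:R5}.
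\end{proof}

We will need $\Gamma$ in three cases. Since $(1-\theta)/\kappa=\sum_{j<u}\binom nj\big/\binom{n-1}{u-1}$, we find
\begin{equation}\label{eq:Gamma}
\Gamma=-1\ \text{ if }u=2,\qquad \Gamma=\frac{3-v}{v+1}\ \text{ if }u=3,\qquad \Gamma=\frac{13}5\ \text{ if }(u,v)=(4,3).
\end{equation}

\subsection{Unequal splits}

If $T=0$, then $R\ge0$ by \eqref{eq:R1}. The next lemma therefore completes the proof of \eqref{eq:main}.

\begin{lem}\label{lem:unequal}
If $T>0$, then $R\ge0$, and $R>0$ unless $u=v=2$.
\end{lem}

\begin{proof}
Suppose that $R\le0$, and if $u=v=2$ suppose that $R<0$. By \eqref{eq:R1}--\eqref{eq:R4},
\begin{equation}\label{eq:bad}
\eta\ge p,\qquad 2\omega\le rh,\qquad \omega+G\le rh,\qquad v\eta\le u\omega+2 .
\end{equation}
We reach a contradiction in each of three cases.

\medskip
\noindent\emph{Case 1: $u=2$.} Here $\varepsilon=1$, $t=T$ and $r=(v-2)/v<1$. Also $\kappa=v2^{-n}$ and $1-\theta=(v+2)2^{-n}$, so
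\[
v\eta=Y\,|B\cap E|-2 .
\]
Since $\eta\ge p>0$, the set $B\cap E$ is nonempty. Hence $2\omega\ge v\eta-2\ge Y-4$. If $h>0$, this gives $h\le2\omega\le rh$, which is impossible. So $h=0$, $\omega\le0$ and $v\eta\le2$.

In fact $\eta<1$. This is clear if $v\ge3$; if $v=2$, then $R<0$ and \eqref{eq:R2} give $\omega<0$, so $v\eta<2$. By \eqref{eq:bad},
\[
T(1-\eta)\le G\le-\omega\le1-\frac{v\eta}2\le1-\eta ,
\]
so $T\le1$. Now \eqref{eq:R5} and \eqref{eq:Gamma} give $R\ge\eta(v-2T)+T>0$, a contradiction.

\medskip
\noindent\emph{Case 2: $u,v\ge3$ and $\omega>0$.} Put $\lambda=u/v$. We first claim that
\begin{equation}\label{eq:elem}
1-\frac r2-\frac2v\ge\lambda r\qquad\text{and}\qquad \lambda r\le\frac14 .
\end{equation}
The first inequality is equivalent to $(v-1)(2u+v)\le2(n-1)(n-2)$. This holds because $v-1\le n-3$ and $2u+v\le2n-1$. The second is equivalent to $4u(v-2)(v-1)\le v(n-1)(n-2)$. This holds because $4u(v-2)\le(n-1)^2$ and $(v-1)(n-1)\le v(n-2)$.

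Since $0<2\omega\le rh$, we have $h>0$ and so $h\le T+d-2$. As $T\le4$, it follows that $h\le d+T/2\le d+2$. As $d\le6$, we also have $\min(d,T)/T\ge d/8$. The inequality $\omega+G\le rh$ gives
\[
T\eta\ge T\Big(1-\frac r2\Big)+\omega+(q-r)d+p\min(d,T).
\]
Dividing by $T$, and using $T\le4$ and $r\le q$, we obtain
\[
\eta\ge1-\frac r2+\frac\omega4+d\Big(\frac{q-r}4+\frac p8\Big).
\]
On the other hand $\eta\le\lambda\omega+2/v$ by \eqref{eq:bad}. By \eqref{eq:elem}, therefore,
\[
\Big(\lambda-\frac14\Big)\omega\ge\lambda r+d\Big(\frac{q-r}4+\frac p8\Big)>0 .
\]
In particular $\lambda>\frac14$, so we may replace $\omega$ on the left by its upper bound $r(1+d/2)$. Rearranging, and using $r\le q$ and $\lambda r\le\frac14$,
\[
0\ge\frac r4+d\Big(\frac q4-\frac r8+\frac p8-\frac{\lambda r}2\Big)\ge\frac r4+d\Big(\frac{p+q}8-\frac18\Big)=\frac r4 .
\]
This is a contradiction, since $r>0$ for $v\ge3$.

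\medskip
\noindent\emph{Case 3: $u,v\ge3$ and $\omega\le0$.} Put $\zeta=v\eta$. For $u,v\ge3$ we have $pv=(u-1)v/(u+v-2)\ge\frac32$. So \eqref{eq:bad} gives
\begin{equation}\label{eq:zeta}
\frac32\le pv\le\zeta\le2,\qquad \eta\le\frac\zeta3\le\frac23,\qquad 0\le-\omega\le\frac{2-\zeta}u\le\frac16 .
\end{equation}
It follows that $a\ge1-\eta$, that $q=1-p\ge1-\eta$, and that
\[
r\le\frac{v-2}{n-2}\le\frac{v-2}{v}\le1-\eta .
\]
Hence $G\ge(1-\eta)(T+d+1-\varepsilon)$ and $rh\le(1-\eta)(T+d-2)_+$. Since $G-rh\le-\omega$,
\[
(1-\eta)\big(\min(T+d,2)+1-\varepsilon\big)\le\frac{2-\zeta}{u}.
\]
Using $1-\eta\ge1-\zeta/3$ and $\zeta\ge\frac32$, we get
\begin{equation}\label{eq:tsmall}
0<\min(T+d,2)+1-\varepsilon\le\frac{3(2-\zeta)}{u(3-\zeta)}\le\frac1u .
\end{equation}
Thus $T+d\le\frac13$, so $h=0$, and the upper bounds in \eqref{eq:tsmall} apply to $t$. In particular $\varepsilon\ge1-t\ge\frac23$. By \eqref{eq:zeta}, $1+2\omega\ge\frac23$ and $v\eta-u\omega-1\ge\frac12$. So \eqref{eq:R5} gives
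\[
R\ge1-t\,(u\eta+\Gamma).
\]

By \eqref{eq:tsmall} we have $\zeta<2$, and hence $pv<2$. This is equivalent to $(u-3)(v-2)<2$, so either $u=3$ or $(u,v)=(4,3)$. If $u=3$, then $\Gamma\le0$ and $t\le\frac13$, so $R\ge1-\eta>0$. If $(u,v)=(4,3)$, then $\zeta\ge pv=\frac95$, so $t\le\frac18$ by \eqref{eq:tsmall}, and
\[
R\ge1-\frac18\Big(\frac83+\frac{13}5\Big)>0 .
\]
Either way we have a contradiction.
\end{proof}

\subsection{The case of equality}

Suppose that $|L|=2^n$ and $\Delta_{u,v}(L)=0$, so that $d=R=0$.

If $u=v=2$, then $f=\frac54$, and the assumption says that $|L|=8$ and $|A|=3$. If $P$ has an antichain of three elements, the ideals generated by its subsets form a copy of $\two^3$, which must be all of $L$. Otherwise $P$ is a union of two chains by Dilworth's theorem, and $L$ is a sublattice of a product of two chains. In such a product, the meets and joins of three incomparable points form a $3\times3$ grid. This would give $|L|\ge9$, which is false.

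Now let $(u,v)\ne(2,2)$. Lemma~\ref{lem:unequal} gives $T=0$, so $Y=2$ and $\sigma(L_0)+\sigma(L_1)=0$. By \eqref{eq:H1}, \eqref{eq:H2}, \eqref{eq:xL1} and Lemma~\ref{lem:order},
\[
\sigma(L_0)\ge y(L_0)\ge1+\omega,\qquad \sigma(L_1)\ge x(L_1)\ge-1-\omega+(1-\varepsilon)a .
\]
All these inequalities must be equalities, and $(1-\varepsilon)a=0$. In particular
\begin{equation}\label{eq:eqs}
\Delta_{u,v-1}(L_0)=\Delta_{u-1,v}(L_1)=0 .
\end{equation}
Also $\sigma(L_0),\sigma(L_1)\ge-1$ by \eqref{eq:H0}, so $|1+\omega|\le1$. If $a=0$, then $y(E)=-x(E)=1+\omega$, and
\[
\sigma(E)=(v-u)(1+\omega)+n\ge n-|u-v|\ge3 .
\]
This is impossible, since \eqref{eq:R4} gives $\sigma(E)\le1$.

Hence $\varepsilon=1$ and $t=0$. So $E^-=L_0$ and $E=L_1$, which means that $L_0\cong L_1$ and $L\cong L_0\times\two^1$. At least one of the pairs $(u,v-1)$ and $(u-1,v)$ has both entries at least $2$. By \eqref{eq:eqs} and induction, $L_0\cong\two^{n-1}$. Thus $L\cong\two^n$, and Theorem~\ref{thm:cut} is proved.

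\subsection{From cuts to width}

Let $A$ be a largest antichain of $L$, and extend it to a cut. Take $u=v=j\ge1$. Then $\theta=\frac12$ and $\kappa=2^{1-2j}W_{2j-2}$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:wj}
w(L)\le\frac{W_{2j-2}}{j\,2^{2j-1}}\Big((2j-1)|L|+(2^{2j-1}-|L|)_+\Big).
\end{equation}
The right side is affine in $|L|$ on each of the intervals $[2^{2j-2},2^{2j-1}]$ and $[2^{2j-1},2^{2j}]$. Its values at the three endpoints are $W_{2j-2}$, $W_{2j-1}$ and $W_{2j}$. This proves part (ii) of Theorem~\ref{thm:width}. Since $W_0=W_1<W_2<\cdots$, the inequality in part (i) follows.

Finally, suppose that $|L|=2^n$ and $w(L)\ge W_n$, so that $w(L)=W_n$ by part (ii). The case $n=2$ is immediate. For $n\ge3$, let $j=\lceil n/2\rceil\ge2$. Equality holds in \eqref{eq:wj}, that is, $\Delta_{j,j}(L)=0$. If $n=2j-1$, Theorem~\ref{thm:cut} gives $L\cong\two^n$. If $n=2j$, then $\Delta_{j+1,j}(L)$ and $\Delta_{j,j+1}(L)$ are nonnegative, so both vanish by \eqref{eq:down}. Theorem~\ref{thm:cut} again gives $L\cong\two^n$. \qed

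\section{Proof of Theorem \ref{thm:transfer}}\label{sec:pf2}

Let $\mu$ be the uniform probability measure on $L$. Let $\Psi:[-1,n]\to[0,1]$ be the increasing bijection that is affine between consecutive integers and satisfies $\Psi(j)=\bP(S_n\le j)$ at each integer $j$. We first restate Theorem~\ref{thm:cut} in terms of $\Psi$: on the scale of binomial quantiles, an antichain occupies at most one level.

\begin{lem}\label{lem:quantile}
If $D$ is a down-set of $L$ and $A$ is a set of maximal elements of $D$, then
\[
\Psi^{-1}\big(\mu(D)\big)-\Psi^{-1}\big(\mu(D\setminus A)\big)\le1 .
\]
\end{lem}

\begin{proof}
Write $\mu(D)=\Psi(s)$. There is nothing to prove if $s\le0$. Otherwise choose $u\in\{1,\dots,n\}$ with $s\in[u-1,u]$, and put $v=n+1-u$. Since $|L|\ge2^n$, Theorem~\ref{thm:cut} for the cut $(D\setminus A,A,L\setminus D)$ gives
\[
u\big(1-\Psi(s)\big)+v\,\mu(D\setminus A)\ge f(u,v).
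\]
We have $u\binom nu=v\binom n{u-1}=n\binom{n-1}{u-1}$. So the function $u(1-\Psi(s))+v\Psi(s-1)$ is constant for $s\in[u-1,u]$, and its value at $s=u-1$ is $f(u,v)$. Hence $\mu(D\setminus A)\ge\Psi(s-1)$.
\end{proof}

Let $F$ be a $k$-family in $L\times Q$. Let $A_1$ be the set of maximal elements of $F$, let $A_2$ be the set of maximal elements of $F\setminus A_1$, and so on. Since $F$ contains no chain of $k+1$ elements, $A_1,\dots,A_k$ partition $F$. Let $D_i$ be the down-set generated by $A_i$, so that $D_{i+1}\subseteq D_i\setminus A_i$.

For $\gamma\in Q$, let $A_{i,\gamma}$ and $D_{i,\gamma}$ be the sections of $A_i$ and $D_i$ at $\gamma$, regarded as subsets of $L$. Define the half-open interval
\[
\Lambda_{i,\gamma}=\Big(\Psi^{-1}\big(\mu(D_{i,\gamma}\setminus A_{i,\gamma})\big),\ \Psi^{-1}\big(\mu(D_{i,\gamma})\big)\Big].
\]
These intervals have three properties.
\begin{enumerate}
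\item[(a)] Each has length at most $1$, by Lemma~\ref{lem:quantile}.
\item[(b)] If $\gamma<\gamma'$, then $\Lambda_{i,\gamma'}$ lies to the left of $\Lambda_{i,\gamma}$, because $D_{i,\gamma'}\subseteq D_{i,\gamma}\setminus A_{i,\gamma}$.
\item[(c)] For fixed $\gamma$, the intervals $\Lambda_{1,\gamma},\dots,\Lambda_{k,\gamma}$ are disjoint, because $D_{i+1,\gamma}\subseteq D_{i,\gamma}\setminus A_{i,\gamma}$.
\end{enumerate}
For $\xi\in[0,1)$, put
\[
A_i^\xi=\big\{(J,\gamma)\in\two^n\times Q:\ |J|-\xi\in\Lambda_{i,\gamma}\big\}.
\]
By (a) and (b), each $A_i^\xi$ is an antichain of $\two^n\times Q$. By (c), the sets $A_1^\xi,\dots,A_k^\xi$ are disjoint. Their total weight is therefore at most $d_k(\two^n\times Q)$.

On the other hand, $\Psi$ has slope $2^{-n}\binom nj$ on $(j-1,j)$, so
\[
\int_0^12^{-n}\,\big|\{J\in\two^n:|J|-\xi\in\Lambda_{i,\gamma}\}\big|\,d\xi=\int_{\Lambda_{i,\gamma}}\Psi'(s)\,ds=\mu(A_{i,\gamma}).
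\]
Multiply by the weight of $\gamma$ and sum over $i$ and $\gamma$. The right side becomes the weight of $F$ divided by $|L|$, and the left side is at most $2^{-n}d_k(\two^n\times Q)$. This proves Theorem~\ref{thm:transfer}. \qed

\end{document}
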